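\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{LP}{Levin--Pfluger Theorem}
\newtheorem*{Lunc}{Luntz Theorem}
\newtheorem*{Az}{Azarin Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\uD}{\overline D}
\newcommand{\vt}{\vartheta}

\begin{document}

\title[Type-minimizing measures of least mass]{Type-minimizing measures of least mass:\\ how many zeros have to be added}
\author{Claude}
\date{Autonomous unpublished manuscript}

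\begin{abstract}
Let $\Lambda$ be a sequence with angular density with respect to the order $\rho$. Kononova proved that, under a regularity condition, an entire function of least type vanishing on $\Lambda$ can be obtained by adding zeros along fewer than $2\rho$ rays. We remove the regularity condition and show that the density of the added zeros need never exceed that of $\Lambda$. The sharp constant in this estimate is found for every $\rho$; for regular densities and integer $\rho$ it equals $\cos\frac{\pi}{\rho+1}$. The geometric formula for the critical uniqueness type is also extended to all sequences with angular density. For sequences without angular density, both the statement about rays and the density estimate fail.
\end{abstract}

\maketitle

\section{Introduction}

Fix $\rho>0$. We denote by $\cE_{\rho,\sigma}$ the class of entire functions $f$ such that $\log|f(z)|\le(\sigma+o(1))|z|^\rho$ as $z\to\infty$, and by $\cZ_f$ the sequence of zeros of $f$. Let $\Lambda\subset\mathbb C\setminus\{0\}$ be a sequence without finite limit points; multiplicities are always taken into account. It is a {\sf uniqueness set} for $\cE_{\rho,\sigma}$ if no nonzero function of this class vanishes on it, and its {\sf critical uniqueness type} is
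$$\sigma_U(\Lambda):=\inf\{\sigma:\ \exists f\in\cE_{\rho,\sigma}\setminus\{0\},\ f|_\Lambda=0\}.$$
The {\sf upper density} of $\Lambda$ is
$$\uD(\Lambda):=\limsup_{r\to\infty}r^{-\rho}\,\#\{\lambda\in\Lambda:|\lambda|<r\}.$$
We say that $\Lambda$ has {\sf angular density} $\Delta$ if the measures $r^{-\rho}\sum_{|\lambda|<r}\delta_{\arg\lambda}$ on $\R/2\pi\mathbb Z$ converge weakly to a finite measure $\Delta$. Its total mass is denoted by $\|\Delta\|$. For such sequences $\sigma_U(\Lambda)$ is determined by $\Delta$ (see Proposition \ref{reduction}), and we write $\sigma_U(\Delta)$ for it.

A measure $\Delta$ is {\sf regular} if $\rho\notin\N$, or if $\rho\in\N$ and $\int e^{i\rho\theta}d\Delta(\theta)=0$. For regular $\Delta$, let $\sigma_Z(\Delta)$ be the least type of an entire function whose whole zero sequence has angular density $\Delta$. It may happen that $\sigma_U(\Delta)<\sigma_Z(\Delta)$, so that extra zeros lower the type. Following \cite{PartIII}, we call a non-negative measure $\Delta^*$ {\sf type-minimizing} for $\Delta$ if $\Delta+\Delta^*$ is regular and
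$$\sigma_U(\Delta)=\sigma_Z(\Delta+\Delta^*)=\sigma_U(\Delta+\Delta^*).$$
We do not require $\Delta$ itself to be regular.

These notions were studied by Kononova in three papers. In \cite{PartI} she found when $\sigma_U=\sigma_Z$. In \cite{PartII} she treated arbitrary angular densities for $\rho=1$; there one added point mass suffices. The main result of \cite{PartIII} (Theorem 1.1 there) states that every \emph{regular} $\Delta$ has a type-minimizing measure consisting of fewer than $2\rho$ atoms at mutual distances greater than $\pi/\rho$. The number of atoms cannot be reduced \cite[Example 3.1]{PartIII}.

That theorem gives no bound for the masses of the atoms, that is, for the number of zeros to be added. A rough bound follows from Jensen's formula and Khabibullin's inequality \cite{Kh94}
\begin{equation}\label{Khab}
\sigma_U(\Lambda)\le\pi\uD(\Lambda),\qquad\rho\ge1/2,
\end{equation}
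namely $\|\Delta^*\|\le(\pi\rho-1)\|\Delta\|$. We show that the factor $\pi\rho-1$ can be replaced by $1$, we find the best factor for each $\rho$, and we drop the regularity assumption.

Put $c_\rho:=0$ for $\rho\le1/2$. For $\rho>1/2$ put
$$\gamma_\rho:=\pi\min_{n\in\N,\ n\ne\rho}\Bigl|1-\frac\rho n\Bigr|\in\Bigl(0,\frac\pi2\Bigr]$$
and
$$c_\rho:=\begin{cases}\cos\gamma_\rho,&\rho\notin(5/4,3/2),\\[4pt]
\max\Bigl\{\cos\gamma_\rho,\ \dfrac1{2|\sin\pi\rho|}\Bigr\},&\rho\in(5/4,3/2).\end{cases}$$
Thus $c_\rho<1$ for all $\rho$, $c_\rho=|\cos\pi\rho|$ for $1/2<\rho<1$, and
$$c_\rho=\cos\frac\pi{\rho+1},\qquad\rho\in\N.$$
In particular, $c_2=1/2$.

\begin{theorem}\label{T1}
Let $\rho>0$, and let $\Lambda$ be an arbitrary sequence with angular density $\Delta$. Among the type-minimizing measures for $\Delta$ there is one of least total mass. Every such measure $\Delta^*$ has the following properties.
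\begin{enumerate}
\item $\Delta^*=\sum_{j=1}^LA_j\delta_{\theta_j}$, where $0\le L<2\rho$, and the distances between the points $\theta_j\in\R/2\pi\mathbb Z$ are greater than $\pi/\rho$.
\item $\|\Delta^*\|\le\|\Delta\|$. If $\Delta$ is regular, then $\|\Delta^*\|\le c_\rho\|\Delta\|$.
\item Some nonzero $f\in\cE_{\rho,\sigma_U(\Lambda)}$ vanishing on $\Lambda$ has zeros of angular density $\Delta+\Delta^*$. Every nonzero $f\in\cE_{\rho,\sigma_U(\Lambda)}$ vanishing on $\Lambda$ satisfies $\uD(\cZ_f)\ge\|\Delta\|+\|\Delta^*\|$.
\end{enumerate}
Both estimates in {\rm(2)} are sharp. For every $\rho>0$ there is a regular $\Delta\ne0$ with $\|\Delta^*\|=c_\rho\|\Delta\|$, and for every $\rho\in\N$ there is $\Delta\neq0$ with $\|\Delta^*\|=\|\Delta\|$.
\end{theorem}

Theorem \ref{T1} is proved in Section \ref{mass}.

For sequences with angular density that satisfy the Lindel\"of condition, it is shown in \cite[Theorem 4.13]{PartIII} that $\sigma_U$ equals the maximal local circumradius $R^*_{\rm loc}$ of a certain locally convex curve. In Section \ref{nests} we define this curve for an arbitrary $\Delta$ and obtain the same formula without the Lindel\"of condition. The case $\rho=1$ is the theorem of \cite{PartII}.

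\begin{theorem}\label{T2}
Let $\rho>0$. A sequence $\Lambda$ with angular density is a uniqueness set for $\cE_{\rho,\sigma}$ if and only if $\sigma<R^*_{\rm loc}$.
\end{theorem}

The only remaining hypothesis in Theorem \ref{T1} is the existence of an angular density. In Section \ref{counter} we show that it cannot be omitted.

\begin{theorem}\label{T3}
There is an absolute constant $C$ with the following property. For every $\rho>0$ there exist a nonuniqueness set $\Lambda$ for $\cE_{\rho,1}$ with $\sigma_U(\Lambda)=1$ and $\uD(\Lambda)\le C$, an open set $W$, and numbers $R_n\to\infty$, such that for every nonzero $f\in\cE_{\rho,1}$ vanishing on $\Lambda$
\begin{enumerate}
\item the measures $R_n^{-\rho}\sum_{z\in\cZ_f\setminus\Lambda}\delta_{z/R_n}$ converge weakly in $W$ to a nonzero measure that is absolutely continuous with respect to area;
\item $\uD(\cZ_f)\ge\rho$.
\end{enumerate}
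\end{theorem}

By (1), the added zeros cannot be placed on finitely many rays, even up to a sequence of zero density. By (2), no constant independent of $\rho$ bounds the ratio $\uD(\cZ_f)/\uD(\Lambda)$. Linear growth in $\rho$ is the worst possible, since for $\rho\ge1/2$ inequality \eqref{Khab} and Jensen's formula bound this ratio by $e\pi\rho$.

\section{Preliminaries}

\subsection{Trigonometrically convex functions.}\label{prop}
We work in the stretched variable $t=\rho\theta$ and put
$$P:=2\pi\rho,\qquad\cL x:=x''+x,\qquad\langle z,w\rangle:=\operatorname{Re}z\overline w.$$
To a measure $\Delta$ on $\R/2\pi\mathbb Z$ there {\sf corresponds} the $P$-periodic measure $\mu(E):=2\pi\Delta(E/\rho)$ on $\R$, where $\Delta$ is extended periodically. We write $\|\mu\|=2\pi\|\Delta\|$ for the mass of one period and $\oint$ for the integral over a period. If $x(t)=h(t/\rho)$, then the equation $h''+\rho^2h=2\pi\rho\Delta$, which connects an indicator with the density of zeros, becomes $\cL x=\mu$.

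A continuous function $x$ on $\R$ is {\sf trigonometrically convex} if $\cL x$ is a non-negative measure. The solutions $\langle v,e^{it}\rangle$, $v\in\mathbb C$, of $\cL x=0$ will be called {\sf sinusoids}. We use the following standard facts (see \cite[Chapter I]{Levin}).

\begin{enumerate}[label={\bf\Alph*.}]
\item Every distribution $x$ with $\cL x\ge0$ is a trigonometrically convex function. It has one-sided derivatives, and $x'_+(t)-x'_-(t)=\cL x(\{t\})$. If $x$ is $P$-periodic, then $\oint x\,dt=\|\cL x\|$.
\item Put $X_\pm(t):=(x(t)+ix'_\pm(t))e^{it}$, so that $x'_\pm(t)=\langle X_\pm(t),ie^{it}\rangle$. Then
$$X_-(b)-X_+(a)=i\int_{(a,b)}e^{it}\,d\cL x(t),\qquad a<b.$$
\item For $|t-a|\le\pi$ we have $x(t)\ge\langle X_\pm(a),e^{it}\rangle$.
\item If $x\le\sigma$ on $\R$, then $|X_\pm|\le\sigma$ by C. We call $t$ a {\sf contact point} if $x(t)=\sigma$. At such a point $x'_\pm(t)=0$ and $X_\pm(t)=\sigma e^{it}$, and $\cL x$ has no atom.
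\end{enumerate}

\subsection{Known results on entire functions.}

\begin{LP}{\rm\cite[Chapter II]{Levin}}
Let $\Gamma$ have angular density $\Delta$. If $\rho\in\N$, assume also that $\sum_{\lambda\in\Gamma,\,|\lambda|<r}\lambda^{-\rho}$ has a finite limit as $r\to\infty$. Then every $2\pi$-periodic solution of $h''+\rho^2h=2\pi\rho\Delta$ is the indicator of a function $f\in\cE_{\rho,\max h}$ with $\cZ_f=\Gamma$.
\end{LP}

Moreover, for regular $\Delta$, the number $\sigma_Z(\Delta)$ is the minimum of $\max h$ over these solutions (\cite[Theorem 1.1]{PartI}, \cite[Theorem 2.1]{PartIII}).

\begin{Lunc}{\rm(see \cite[Section 1]{PartIII} and the references there)}
Let $\rho\in\N$, and let $\Gamma$ have regular angular density. Then $\Gamma$ is contained in a sequence $\Gamma'$ with the same angular density for which $\sum_{\lambda\in\Gamma',\,|\lambda|<r}\lambda^{-\rho}\to0$.
\end{Lunc}

\begin{Az}{\rm(\cite{Az69}, \cite[Chapter 5]{AzBook})}
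Let $U\not\equiv-\infty$ be subharmonic in $\mathbb C$, with $U(z)\le{\rm const}\cdot(1+|z|^\rho)$. Then there is an entire function $F\not\equiv0$ such that $r^{-\rho}(\log|F(rz)|-U(rz))\to0$ in the sense of distributions as $r\to\infty$.
\end{Az}

\subsection{Reduction to a problem on the line.}
For a non-negative $P$-periodic measure $\mu$, let $\cX_\sigma(\mu)$ be the set of continuous $P$-periodic functions $x$ such that
$$\cL x\ge\mu,\qquad x\le\sigma.$$
Let $\Phi$ be the set of $P$-periodic trigonometrically convex functions $\varphi\ge0$ with $\oint\varphi\,dt=1$. By Properties C and D, both sets are compact in the uniform norm. Put
$$S(\mu):=\max_{\varphi\in\Phi}\oint\varphi\,d\mu.$$
The use of such test functions in uniqueness theorems goes back to Grishin and Sodin \cite{GS} and to Khabibullin \cite{Kh92}. The next lemma is a one-dimensional instance of Khabibullin's duality method (see \cite{KhDual}).

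\begin{lemma}\label{dual}
The set $\cX_\sigma(\mu)$ is non-empty if and only if $\sigma\ge S(\mu)$.
\end{lemma}

\begin{proof}
Let $x\in\cX_\sigma(\mu)$, $\nu=\cL x-\mu$ and $\varphi\in\Phi$. Since $\oint\varphi\,d\cL x=\oint x\,d\cL\varphi$ and $\|\cL\varphi\|=1$,
\begin{equation}\label{slack}
\sigma-\oint\varphi\,d\mu=\oint\varphi\,d\nu+\oint(\sigma-x)\,d\cL\varphi\ge0.
\end{equation}

Conversely, consider the convex cone of distributions $\nu+\cL w$ on $\R/P\mathbb Z$, where $\nu$ and $w$ are non-negative measures. The value of $\nu+\cL w$ on the function $1$ is $\|\nu\|+\|w\|$, so the cone has a weak-$*$ compact base and is weak-$*$ closed. Its dual cone consists of the smooth $\varphi$ with $\varphi\ge0$ and $\cL\varphi\ge0$. The distribution $S(\mu)-\mu$ is non-negative on these functions. By the Hahn--Banach theorem, $S(\mu)-\mu=\nu+\cL w$ for some $\nu,w\ge0$. Then $x:=S(\mu)-w$ satisfies $\cL x=\mu+\nu$ and belongs to $\cX_{S(\mu)}(\mu)$.
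\end{proof}

\begin{proposition}\label{reduction}
Let $\Lambda$ have angular density $\Delta$, and let $\mu$ correspond to $\Delta$.
\begin{enumerate}
\item[(a)] If $x\in\cX_\sigma(\mu)$, then some nonzero $f\in\cE_{\rho,\sigma}$ vanishes on $\Lambda$, and its zeros have the angular density corresponding to $\cL x$.
\item[(b)] If a nonzero $f\in\cE_{\rho,\sigma}$ vanishes on $\Lambda$, then there is $x\in\cX_\sigma(\mu)$ with $\|\cL x\|\le2\pi\uD(\cZ_f)$.
\end{enumerate}
In particular, $\sigma_U(\Lambda)=S(\mu)$, and the infimum defining $\sigma_U(\Lambda)$ is attained.
\end{proposition}

\begin{proof}
(a) Add to $\Lambda$ any sequence whose angular density corresponds to $\cL x-\mu$. The density of the union is regular, because $\oint e^{it}d\cL x=0$ when $\rho\in\N$. Now apply the Luntz theorem (if $\rho\in\N$), and then the Levin--Pfluger theorem with $h(\theta)=x(\rho\theta)$.

(b) Put $w(s,\theta):=e^{-\rho s}\log|f(e^{s+i\theta})|$ for $s>0$. Then $w\le\sigma+o(1)$ as $s\to\infty$, and by Jensen's formula the integrals $\int_0^{2\pi}|w(s,\theta)|\,d\theta$ are bounded. Also,
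$$(\partial_s+\rho)^2w+\partial_\theta^2w=2\pi\sum_{z\in\cZ_f,\ |z|>1}|z|^{-\rho}\delta_{(\log|z|,\,\arg z)}.$$
Take $\chi\in C_c^\infty(0,1)$ with $\chi\ge0$ and $\int\chi=1$, and put
$$\chi_T(s):=T^{-1}\chi(s/T),\qquad h_T(\theta):=\int\chi_T(s)w(s,\theta)\,ds.$$
For every smooth $2\pi$-periodic $g\ge0$ we get
$$\int_0^{2\pi}h_T\,(g''+\rho^2g)\,d\theta\ge2\pi\sum_{\lambda\in\Lambda}\chi_T(\log|\lambda|)\,|\lambda|^{-\rho}g(\arg\lambda)-O(1/T).$$
With $n_g(r):=\sum_{|\lambda|<r}g(\arg\lambda)$, the last sum equals
$$\int(\rho\chi_T(s)-\chi_T'(s))\,e^{-\rho s}n_g(e^s)\,ds,$$
which tends to $\rho\int g\,d\Delta$ as $T\to\infty$. The functions $h_T$ are bounded in $L^1$, so along a sequence $T\to\infty$ they converge weakly to a measure $h$. We have $h\le\sigma$ and $h''+\rho^2h\ge2\pi\rho\Delta$. By Jensen's formula, $\rho\int_0^{2\pi}h\le2\pi\uD(\cZ_f)$. By Property A, the function $x(t)=h(t/\rho)$ is as required.
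\end{proof}

Since $\sigma_U(\Delta)\le\sigma_U(\Delta+\Delta^*)\le\sigma_Z(\Delta+\Delta^*)$, it follows that the type-minimizing measures for $\Delta$ correspond exactly to the measures
\begin{equation}\label{nu}
\nu=\cL x-\mu,\qquad x\in\cX_{S(\mu)}(\mu).
\end{equation}

\section{Type-minimizing measures of least mass}\label{mass}

\subsection{Reformulation of Theorem \ref{T1}.}
If $\mu=0$, then $S(\mu)=0$ and $\nu=0$ in \eqref{nu}. Otherwise $S(\mu)>0$, and by homogeneity we may assume that $S(\mu)=1$. Since $\|\nu\|=\oint x\,dt-\|\mu\|$, the measures of least mass come from the functions minimizing $\oint x\,dt$ on the compact set $\cX_1(\mu)$. In particular, they exist. We fix a minimizer $x$ and put $\nu:=\cL x-\mu$. We have to show that $\nu$ consists of atoms more than $\pi$ apart, and to estimate $\|\nu\|/\|\mu\|$.

\subsection{Preparatory lemmas.}
By the {\sf periodization} of a compactly supported function $g$ we mean $\sum_{k\in\mathbb Z}g(t+kP)$. The first lemma is a variational form of the merging of singular points in \cite[Lemma 3.4]{PartIII}.

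\begin{lemma}\label{spaced}
The restriction of $\nu$ to any closed interval of length $\pi$ is either zero or a single atom.
\end{lemma}

\begin{proof}
Suppose this fails for an interval $I$, and put $\nu_0:=\eps\nu|_I$ with a small $\eps>0$. Then $\int e^{it}d\nu_0=me^{ib}$, where $b\in I$ and $0\le m<\nu_0(I)$. The measure $\kappa:=\nu_0-m\delta_b$ annihilates sinusoids, so we may define
$$g(t):=\int_{u\le t}\sin(t-u)\,d\kappa(u)=\int_{u\ge t}\sin(u-t)\,d\kappa(u).$$
This function vanishes outside $I$. It is non-negative, by the first formula for $t\le b$ and by the second for $t\ge b$. Also $\cL g=\kappa$, whence $\int g\,dt=\kappa(I)>0$. Let $G$ be the periodization of $g$. For small $\eps$, the sum of the translates of $\nu_0$ by multiples of $P$ does not exceed $\nu$. Thus $x-G\in\cX_1(\mu)$, contrary to the minimality of $x$.
\end{proof}

From now on let $\nu\ne0$. Denote its atoms, in increasing order, by $\alpha_j$, $j\in\mathbb Z$, so that
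$$s_j:=\alpha_{j+1}-\alpha_j>\pi,\qquad\alpha_{j+L}=\alpha_j+P.$$
By Property D, $x(\alpha_j)<1$. In the next three lemmas we consider one interval $(\alpha,\beta)=(\alpha_j,\alpha_{j+1})$ and omit the index $j$. On this interval $\cL x=\mu$. Let $M$ be the compact set of contact points in $(\alpha,\beta)$, and put
$$w:=i(e^{i\beta}-e^{i\alpha})=-2\sin(s/2)\,e^{i(\alpha+\beta)/2}.$$

\begin{lemma}\label{contact}
If $w\ne0$, then ${\rm conv}\{e^{it}:t\in M\}$ meets the ray $\{rw:r\ge0\}$.
\end{lemma}

\begin{proof}
Otherwise, by separation, there is $v\in\mathbb C$ such that the sinusoid $\tau(t):=\langle v,e^{it}\rangle$ is negative on $M$ and $\langle v,w\rangle\ge0$. Adding a small multiple of $w$ to $v$, we may assume that $\langle v,w\rangle>0$. Then
$$\int_\alpha^\beta\tau\,dt=-\langle v,w\rangle<0.$$
Let $a$ be half the smallest mass of an atom of $\nu$. For small $\eps>0$ put
$$g_\eps(t):=\begin{cases}
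(a\sin(t-\alpha)+\eps\tau(t))^+-(a\sin(t-\alpha))^+,&|t-\alpha|\le1,\\
\eps\tau(t),&\alpha+1\le t\le\beta-1,\\
(a\sin(\beta-t)+\eps\tau(t))^+-(a\sin(\beta-t))^+,&|t-\beta|\le1,
\end{cases}$$
and $g_\eps:=0$ elsewhere. Then $|g_\eps|\le\eps|v|$, and $g_\eps=\eps\tau\mathbf 1_{(\alpha,\beta)}$ outside $O(\eps)$-neighborhoods of $\alpha$ and $\beta$. The positive part of a sinusoid is trigonometrically convex, so $\cL g_\eps\ge-a(\delta_\alpha+\delta_\beta)$. Hence the periodization $G_\eps$ satisfies $\cL(x+G_\eps)\ge\mu$.

We have $G_\eps\le0$ on a periodic neighborhood, independent of $\eps$, of the set of all contact points. Outside this neighborhood $x$ is bounded away from $1$. Therefore $x+G_\eps\in\cX_1(\mu)$ for small $\eps$. But $\oint G_\eps\,dt=-\eps\langle v,w\rangle+O(\eps^2)<0$, a contradiction.
\end{proof}

Now put
$$\vt:={\rm dist}(s/2,\pi\mathbb Z)\in[0,\pi/2],\qquad\ell:=\mu((\alpha,\beta)),\qquad Q:=x'_+(\alpha)-x'_-(\beta),$$
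and, for $0\le c\le1$,
$$H(c):=\tfrac12(Q-c\ell).$$
The sum $Q_1+\dots+Q_L$ is the sum of the jumps of $x'$ at $\alpha_1,\dots,\alpha_L$, so it is at least $\|\nu\|$. Also $\ell_1+\dots+\ell_L\le\|\mu\|$. Thus
\begin{equation}\label{sum}
\|\nu\|-c\|\mu\|\le2\sum_{j=1}^LH_j(c).
\end{equation}
The next lemma is the main step of the proof.

\begin{lemma}\label{cell}
There is $\eta\in[0,\vt]$, with $\eta=0$ if $s\le2\pi$, such that
$$H(c)\le\cos(\vt-\eta)-c\,(1+\sin\eta),\qquad0\le c\le1.$$
\end{lemma}

\begin{proof}
The points $A:=X_+(\alpha)$ and $B:=X_-(\beta)$ lie in the closed unit disk, and $Q=\langle A,ie^{i\alpha}\rangle+\langle B,-ie^{i\beta}\rangle$. The sum of the unit vectors $ie^{i\alpha}$ and $-ie^{i\beta}$ is $-w$, and $|w|=2\sin\vt$. Hence there are orthonormal coordinates in which
$$ie^{i\alpha}=(\sin\vt,\cos\vt),\qquad-ie^{i\beta}=(\sin\vt,-\cos\vt),\qquad w=(-2\sin\vt,0).$$
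In these coordinates put $p:=(A_1+B_1)/2$ and $q:=(A_2-B_2)/2$. The point $(p,q)$ is the midpoint of $A$ and a mirror image of $B$, and $|A-B|\le\ell$ by Property B. So
\begin{equation}\label{pq}
Q/2=p\sin\vt+q\cos\vt,\qquad p^2+q^2\le1,\qquad q\le\ell/2.
\end{equation}
If $\vt=0$, this gives $H(c)\le(1-c)q\le1-c$, as required. Let $\vt>0$. We claim that
\begin{equation}\label{p}
p\le\ell/2-1.
\end{equation}
By Lemma \ref{contact}, ${\rm conv}\{e^{it}:t\in M\}$ meets the segment $[-1,0]\times\{0\}$. The leftmost common point belongs to the boundary of the convex hull. It therefore lies on a chord $[C,C']$, possibly degenerate, with endpoints in $\{e^{it}:t\in M\}$. We may take
$$C=(-\cos\phi,\sin\phi),\qquad C'=(-\cos\phi',-\sin\phi'),$$
where $\phi,\phi'\ge0$ and $\omega:=(\phi+\phi')/2\le\pi/2$. Then
$$C_1+C_1'=-2\cos\omega\cos\frac{\phi-\phi'}2\le-2\cos^2\omega\le2\sin\omega-2=|C-C'|-2.$$
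By Property B, after interchanging $C$ and $C'$ if necessary,
\begin{align*}
\ell&\ge|A-C|+|C-C'|+|C'-B|\\
&\ge A_1+B_1-C_1-C_1'+|C-C'|\ge2p+2.
\end{align*}
This proves \eqref{p}. We now consider three cases.

\smallskip
\emph{Case $\ell\le2$.} By \eqref{pq} and \eqref{p},
$$Q/2\le\cos\vt-(1-\ell/2)(\sin\vt+\cos\vt)\le\cos\vt-c\,(1-\ell/2).$$
This is the assertion with $\eta=0$.

\smallskip
\emph{Case $\ell>2$, $s>2\pi$.} Let $\eta$ be the point of $[0,\vt]$ nearest to $\arcsin p$. Then $\ell/2\ge1+\max(p,0)\ge1+\sin\eta$ by \eqref{p}. By \eqref{pq}, $Q/2\le\cos(\vt-\arcsin p)\le\cos(\vt-\eta)$.

\smallskip
\emph{Case $\ell>2$, $s<2\pi$.} Here $s=2\pi-2\vt$, and it suffices to show that $Q\le2\cos\vt$. Put $t_1:=\min M$ and $t_2:=\max M$. The vector $w$ has argument $(\alpha+\beta)/2+\pi$, which is not congruent modulo $2\pi$ to any point of $[t_1,t_2]$. If $t_2-t_1<\pi$, then the convex hull in Lemma \ref{contact} lies in $\{re^{it}:r>0,\ t_1\le t\le t_2\}$ and misses the ray. Hence $t_2-t_1\ge\pi$.

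Consider the concave non-decreasing function
\begin{equation}\label{psi}
\psi(u):=\sin\min(u,\pi/2),\qquad u\ge0.
\end{equation}
By Property B,
$$x'_+(\alpha)=\sin(t_1-\alpha)-\int_{(\alpha,t_1)}\cos(t-\alpha)\,d\mu(t).$$
Together with $|x'_+|\le1$, this gives $x'_+(\alpha)\le\psi(t_1-\alpha)$. In the same way, $-x'_-(\beta)\le\psi(\beta-t_2)$. Since $(t_1-\alpha)+(\beta-t_2)\le s-\pi$, we obtain $Q\le2\psi((s-\pi)/2)=2\cos\vt$.
\end{proof}

\begin{lemma}\label{four}
Let $0\le c\le1$, and let $\psi$ be given by \eqref{psi}. Then
\begin{enumerate}
\item[(i)] $H(c)\le\psi((s-\pi)/2)-c$;
\item[(ii)] $H(c)\le\cos\vt-c$, if $c\ge\sin\vt$ or $s\le2\pi$;
\item[(iii)] $H(c)\le0$, if $2c\sin\vt\ge1$;
\item[(iv)] $H(\cos\gamma)\le(\gamma-\vt)\sin\gamma$, if $0\le\gamma\le\pi/5$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma \ref{cell}. Item (i) is immediate, as is (ii) for $s\le2\pi$. The rest of (ii) follows from $\cos(\vt-\eta)\le\cos\vt+\sin\vt\sin\eta$. Item (iii) follows from
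$$2\sin\vt\cos(\vt-\eta)=\sin(2\vt-\eta)+\sin\eta\le1+\sin\eta.$$

To prove (iv), suppose first that $\eta\le2\pi/5$. By concavity of the cosine on $[0,\pi/2]$, we have $\cos(\vt-\eta)\le\cos\gamma-(\vt-\eta-\gamma)\sin\gamma$. Hence
$$H(\cos\gamma)-(\gamma-\vt)\sin\gamma\le\eta\sin\gamma-\sin\eta\cos\gamma\le0,$$
because $\tan\gamma\le\tan(\pi/5)<0.73$ and $\sin\eta\ge0.75\,\eta$. If $\eta>2\pi/5$, then
$$H(\cos\gamma)-(\gamma-\vt)\sin\gamma\le1+\Bigl(\frac\pi2-\gamma\Bigr)\sin\gamma-\Bigl(1+\sin\frac{2\pi}5\Bigr)\cos\gamma.$$
The right-hand side increases with $\gamma$, and at $\gamma=\pi/5$ it is less than $1.56-1.57<0$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}, items (1)--(3).}
Item (1) follows from Lemma \ref{spaced}, since $L\pi<P$. Item (3) follows from Proposition \ref{reduction} and the minimality of $x$. In (2) we may assume that $L\ge1$, so that $\rho>1/2$. By Lemma \ref{four}(i), $H_j(1)\le0$, and \eqref{sum} gives $\|\nu\|\le\|\mu\|$.

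Now let $\Delta$ be regular, and put $\gamma=\gamma_\rho$ and $c=c_\rho\ge\cos\gamma$. By \eqref{sum}, it suffices to prove that $\sum_{j=1}^LH_j(c)\le0$. We first note that
\begin{equation}\label{Fenchel}
\vt_1+\dots+\vt_L\ge\pi\qquad\text{if }\rho\in\N.
\end{equation}
This is the planar case of Fenchel's theorem on the total curvature of a closed curve. Indeed, $\oint e^{it}d\nu=\oint e^{it}d\cL x-\oint e^{it}d\mu=0$. The shortest arcs joining $e^{i\alpha_j}$ to $e^{i\alpha_{j+1}}$ form a closed path of length $2\sum\vt_j$ on the unit circle. If this length were less than $2\pi$, the path would lie in an open semicircle, and $\oint e^{it}d\nu$ could not vanish. In particular, $L\ge2$ for $\rho\in\N$. So the following four cases cover all possibilities.

\smallskip
\emph{Case 1: $L>\rho$.} By Lemma \ref{four}(i) and the concavity of $\psi$,
$$\frac1L\sum_{j=1}^LH_j(c)\le\psi\Bigl(\frac{\pi\rho}L-\frac\pi2\Bigr)-c=\cos\Bigl(\pi\Bigl(1-\frac\rho L\Bigr)\Bigr)-c\le\cos\gamma-c\le0.$$

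\smallskip
\emph{Case 2: $L\le\rho$, $\rho>2$, $\rho\ne3$.} By Lemma \ref{four}(iv), it is enough to check that $\gamma\le\pi/5$ and $\sum\vt_j\ge L\gamma$. For integer $\rho\ge4$, both follow from $\gamma=\pi/(\rho+1)$ and \eqref{Fenchel}.

Let $k<\rho<k+1$, where $k\ge2$ is an integer. Adding the inequalities $k\gamma\le\pi(\rho-k)$ and $(k+1)\gamma\le\pi(k+1-\rho)$, we get $\gamma\le\pi/(2k+1)\le\pi/5$. Since $s_j>\pi$, we can write $s_j/2=\pi n_j\pm\vt_j$ with integers $n_j\ge1$. Put $n:=\sum n_j\ge L$. As $\sum s_j=2\pi\rho$,
$$\sum_{j=1}^L\vt_j\ge\pi|\rho-n|\ge n\gamma\ge L\gamma.$$

\smallskip
\emph{Case 3: $L=1$, $1<\rho<2$.} Here $\vt_1=\pi\,{\rm dist}(\rho,\mathbb Z)\ge\gamma$. If $\vt_1\le\pi/4$, then $c\ge\cos\vt_1\ge\sin\vt_1$, and we use Lemma \ref{four}(ii). If $\vt_1>\pi/4$, then $5/4<\rho<7/4$ and $2c\sin\vt_1\ge1$. For $\rho<3/2$ this holds by the definition of $c_\rho$, and for $\rho\ge3/2$ it holds because $\gamma\le\pi/4$. So we may use Lemma \ref{four}(iii).

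\smallskip
\emph{Case 4: $2\le L\le\rho$, $\rho\in\{2,3\}$.} If $L=2$, then $\vt_1=\vt_2=\pi/2$ by \eqref{Fenchel}. Since $c\ge1/2$, Lemma \ref{four}(iii) applies to both intervals.

Let $L=\rho=3$, so that $c=1/\sqrt2$. By Lemma \ref{four}(iii), $H_j(c)\le0$ whenever $\vt_j\ge\pi/4$. Thus we may assume that $\vt_3<\pi/4$. By \eqref{Fenchel}, $\vt_1,\vt_2\ge\pi/2-\vt_3>\pi/4$. If both $s_1$ and $s_2$ exceeded $2\pi$, they would both exceed $5\pi/2$, which is impossible since $s_3>\pi$ and $\sum s_j=6\pi$. Say $s_1\le2\pi$. Applying Lemma \ref{four}(ii) for $j=1,3$, we obtain
$$\sum_{j=1}^3H_j(c)\le\cos\vt_1+\cos\vt_3-2c\le\sin\vt_3+\cos\vt_3-\sqrt2\le0.$$
Items (1)--(3) are proved.\hfill$\Box$

\subsection{Sharpness.}
Let $(t_k)_{k\in\mathbb Z}$ be a $P$-periodic partition of $\R$ with steps $v_k=t_{k+1}-t_k\in(0,2\pi)$. The function $x(t):=\cos{\rm dist}(t,\{t_k\})$ satisfies $x\le1$, and $\cL x$ consists of the masses $2\sin(v_k/2)$ at the midpoints of the intervals. We declare some of the intervals {\sf free}, in a $P$-periodic way. Let $\nu$ be the part of $\cL x$ carried by the free intervals, and put $\mu:=\cL x-\nu$. A non-free interval of length $\pi$ will be called {\sf rigid}.

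\begin{lemma}\label{rigid}
Suppose that rigid intervals exist, and that exactly one free interval lies between any two consecutive rigid ones. Then $S(\mu)=1$, and $\nu$ has the least mass among the measures \eqref{nu}.
\end{lemma}

\begin{proof}
At the midpoint $m$ of a rigid interval, $\mu$ has mass $2$. So every $y\in\cX_\sigma(\mu)$ satisfies $y'_+(m)-y'_-(m)\ge2$, and $\sigma\ge1$ by Property D. Thus $S(\mu)=1$. If $\sigma=1$, then $y(m)=0$ and $y'_\pm(m)=\pm1$, and by Property C the endpoints $m\pm\pi/2$ are contact points of $y$.

Let $(a,b)$ be the gap between two consecutive rigid intervals. By Property B, $\int_{(a,b)}e^{it}d(\cL y-\mu)$ is the same for all $y\in\cX_1(\mu)$. For $y=x$ its absolute value is $\nu((a,b))$, since $\nu$ has only one atom in $(a,b)$. Hence $(\cL y-\mu)((a,b))\ge\nu((a,b))$, and we sum over a period.
\end{proof}

For $\rho\le1/2$ and $\rho=1$ we have $c_\rho=0$, and equality holds for every regular $\Delta$. The following two examples complete the proof of Theorem \ref{T1}.

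\begin{example}
Let $n\in\N$ and $|1-\rho/n|<1/2$. Take alternately rigid intervals and free intervals of length $P/n-\pi$. Then $\Delta$ consists of $n$ equal and equidistant atoms, and
$$\frac{\|\nu\|}{\|\mu\|}=\sin\Bigl(\frac{\pi\rho}n-\frac\pi2\Bigr)=\cos\Bigl(\pi\Bigl(1-\frac\rho n\Bigr)\Bigr).$$
For $n=\rho\in\N$ this ratio is $1$. For $\rho>1/2$, $\rho\ne1$, the value of $n$ that defines $\gamma_\rho$ is admissible and gives the ratio $\cos\gamma_\rho$. If $\rho$ is an integer, this value is $n=\rho+1$, and $\Delta$ is regular. For $\rho=2$ and for $1/2<\rho<1$ these measures appear in \cite[Examples 3 and 5]{PartI}.
\end{example}

\begin{example}
Let $5/4<\rho<3/2$ and $\vt:=\pi(\rho-1)$. Divide the period into intervals of lengths $\pi$, $4\vt-\pi$ and $2\pi-2\vt$, of which only the last is free. Then $\|\mu\|=2-2\cos2\vt=4\sin^2\vt$ and $\|\nu\|=2\sin\vt$. The ratio equals $1/(2|\sin\pi\rho|)$.
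\end{example}

\section{Critical uniqueness type without the Lindel\"of condition}\label{nests}

\subsection{Nests.}
Let $\mu$ correspond to an arbitrary $\Delta$, and let $y$ be any solution of $\cL y=\mu$ on $\R$, not necessarily periodic. Let $K_t$ be the segment with endpoints $(y(t)+iy'_\pm(t))e^{it}$. The {\sf locally convex curve} of $\Delta$ is $K:=\bigcup_tK_t$. Another choice of $y$ translates $K$. For regular $\Delta$ and periodic $y$ this is the curve of \cite[Section 4]{PartIII}; for non-regular $\Delta$ the curve is unbounded.

As in \cite{PartIII}, the subarc $N_\alpha:=\bigcup_{\alpha-2\pi<t<\alpha}K_t$ is called a {\sf nest} if
$$y(\alpha)=y(\alpha-2\pi),\qquad y'_-(\alpha)\le y'_+(\alpha-2\pi).$$
These conditions say that the $2\pi$-periodic extension of $y|_{[\alpha-2\pi,\alpha]}$ is trigonometrically convex. It is then the support function of the closed convex hull of $N_\alpha$. Hence the radius of the smallest closed disk containing $N_\alpha$ is
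\begin{equation}\label{Ralpha}
R_\alpha=\min_{v\in\mathbb C}\ \max_{t\in[\alpha-2\pi,\alpha]}\bigl(y(t)-\langle v,e^{it}\rangle\bigr).
\end{equation}
The {\sf maximal local circumradius} is $R^*_{\rm loc}:=\sup\{R_\alpha:N_\alpha\text{ is a nest}\}$. We shall see that nests exist and that the supremum is attained.

We call a triple $t_1\le t_2\le t_3$ {\sf balanced} if
$$t_2-t_1\le\pi,\qquad t_3-t_2\le\pi,\qquad\pi\le t_3-t_1<2\pi.$$
For $t_3-t_1<2\pi$ this is equivalent to $0\in{\rm conv}\{e^{it_1},e^{it_2},e^{it_3}\}$. So a sinusoid cannot be negative at all points of a balanced triple. By Property C with $a=t_2$, the same is true of any trigonometrically convex function.

\subsection{Proof of Theorem \ref{T2}.}
By Proposition \ref{reduction}, we have to show that $R^*_{\rm loc}=S$, where $S:=S(\mu)$. Fix $x\in\cX_S(\mu)$ and put $\nu:=\cL x-\mu$.

Let $N_\alpha$ be a nest, and choose $y$ so that the center of its smallest enclosing disk is the origin. The center lies in the convex hull of the points where the closure of $N_\alpha$ touches the circle. So $y=R_\alpha$ on some balanced triple. The function $x-y$ is trigonometrically convex and does not exceed $S-R_\alpha$ on this triple. Hence $R_\alpha\le S$.

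It remains to find a nest with $R_\alpha=S$. Choose $\varphi\in\Phi$ with $\oint\varphi\,d\mu=S$. Let $J$ be a component of $\{\varphi>0\}$; it is a bounded interval or the whole line. Put $Z:=\overline J\cap{\rm supp}\,\cL\varphi$. By \eqref{slack}, $\nu(J)=0$ and $x=S$ on $Z$.

By Property C at a maximum point of $\varphi|_J$, the length of $J$ is at least $\pi$. The finite endpoints of $J$ belong to $Z$, since a nonzero sinusoid changes sign at its zeros. On each component of $J\setminus Z$ the function $\varphi$ is a positive sinusoid, so these components have length at most $\pi$. Let $t_1$ be the left endpoint of $J$, or any point of $Z$ if $J=\R$. Then $t_1$ and
$$t_2:=\max\bigl(Z\cap[t_1,t_1+\pi]\bigr),\qquad t_3:=\min\bigl(Z\cap[t_1+\pi,\infty)\bigr)$$
form a balanced triple of contact points.

The passage from such a triple to a nest follows \cite[Lemma 4.12]{PartIII}. Choose the solution $y$ that coincides with $x$ on $J$. The function $k:=x-y$ satisfies $\cL k=\nu$ and vanishes on $[t_1,t_3]$. By Property C,
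$$y\le x\le S\quad\text{on }[t_1-\pi,t_3+\pi]\supset[t_3-2\pi,t_1+2\pi].$$
Thus the function $d(t):=y(t-2\pi)-y(t)$ satisfies $d(t_3)\le0\le d(t_1+2\pi)$.

If $d(t_3)<0$, let $\alpha$ be the first zero of $d$ in $(t_3,t_1+2\pi]$. Then $d'_-(\alpha)\ge0$, so $y'_-(\alpha)\le y'_-(\alpha-2\pi)\le y'_+(\alpha-2\pi)$.

If $d(t_3)=0$, put $\alpha:=t_3$. Then $\alpha-2\pi$ is a contact point, and
$$0=k(\alpha-2\pi)=\int_{(\alpha-2\pi,t_1]}\sin(t-\alpha)\,d\nu(t).$$
The integrand is positive inside the interval, and $\nu$ has no atom at the contact point $t_1$. Hence $y=x$ on $[\alpha-2\pi,\alpha]$, and $y'_-(\alpha)=0=y'_+(\alpha-2\pi)$.

In both cases $N_\alpha$ is a nest, and $y\le S$ on $[\alpha-2\pi,\alpha]$, with equality on the balanced triple $t_1,t_2,t_3$. By \eqref{Ralpha}, $R_\alpha=S$.\hfill$\Box$

\section{Sequences without angular density}\label{counter}

In this section we prove Theorem \ref{T3}. For $z\ne0$ we use the coordinates
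$$\xi:=\rho\log|z|,\qquad t:=\rho\arg z\in[-\pi\rho,\pi\rho],$$
so that $|z|^\rho=e^\xi$, and we put $d:=1+|t|-\xi$. The points of $\Lambda$ will lie in the angle $|t|<\pi$ and near dilations of the two spiral arcs $d=0$. They will force a function of critical type to have the largest possible growth on whole circles.

\subsection{A subharmonic model.}
Define
$$\omega(d):=\begin{cases}1,&d\le0,\\ \sqrt2\,e^{d/2}\cos(d/2+\pi/4),&0\le d\le\pi/2,\\0,&d\ge\pi/2,\end{cases}$$
and
$$u_1:=\begin{cases}e^\xi,&\xi\le0,\\1+\xi,&\xi\ge0,\end{cases}\qquad u_2:=e^\xi\cos\min(|t|,\pi/2),\qquad u_3:=e^\xi\omega(d).$$
Put $u_0:=\max(u_1,u_2,u_3)$. All these functions are set equal to $0$ at the origin.

The functions $u_1$ and $u_2$ are subharmonic in $\mathbb C$. The function $\omega$ is continuous and non-increasing, $\omega'(0)=0$, and $2\omega''-2\omega'+\omega=0$ on $(0,\pi/2)$. Thus $2\omega''-2\omega'+\omega\ge0$ on $\R$ in the sense of distributions, which means that $u_3$ is subharmonic off the real axis. Near the negative half-axis $u_3$ is the maximum of two subharmonic functions. On $[0,\infty)$ we have $u_0=u_2$, so $u_0$ satisfies the sub-mean inequality there too. Hence $u_0$ is continuous and subharmonic in $\mathbb C$, and
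$$0\le u_0\le|z|^\rho,\qquad u_0=|z|^\rho\ \text{ if }\ \xi\le0\ \text{ or }\ d\le0.$$
Let $m_0$ be its Riesz measure. Define open subsets of $\mathbb C\setminus\{0\}$ by
$$\Omega:=\{d>0\}\setminus\{\xi\le0,\ |t|\ge\pi\},\qquad G:=\{|t|<\pi\}\cup\{|d|<2\},$$
$$W:=\{-3<\xi<0,\ |t|<\pi\}.$$
Near each point of $\Omega\setminus G$ we have $u_0=1+\xi$, so $m_0$ vanishes there. Take a nowhere dense compact set $E_0\subset[-2,-1]$ of positive length, and put
$$E:=\{\xi\in E_0,\ |t|\le\min(1,\rho)\}\subset W.$$
The measure $m_0|_E$ is nonzero and absolutely continuous. The set $\Omega\setminus E$ is a bounded domain. Its closure contains $E$ and the unit circle, and $u_0=|z|^\rho$ on its boundary.

\subsection{Construction of $\Lambda$.}
Put $T:=e^{\pi+6/\rho}$, and choose $R_n\ge1$ with $R_{n+1}>TR_n$ and $R_{n+1}/R_n\to\infty$. Let $U(z):=R_n^\rho u_0(z/R_n)$ for $R_n\le|z|\le TR_n$, and $U(z):=|z|^\rho$ elsewhere. Then $U$ is subharmonic, $0\le U\le|z|^\rho$, and $R_n^{-\rho}U(R_nz)\to u_0(z)$ locally uniformly. Let $F$ be given by the Azarin theorem. The sub-mean inequality shows that $F\in\cE_{\rho,1}$.

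For a sequence $\Gamma$, write $[\Gamma]_n:=R_n^{-\rho}\sum_{z\in\Gamma}\delta_{z/R_n}$. Then $[\cZ_F]_n\to m_0$ weakly. By a diagonal argument, there are neighborhoods $E_n\subset W$ of $E$, shrinking to $E$ so slowly that $[\cZ_F]_n|_{E_n}\to m_0|_E$. Let $\Lambda$ consist of the zeros of $F$ in
$$\Bigl(\bigcup_nR_nG\Bigr)\setminus\bigcup_nR_nE_n.$$
Then $F|_\Lambda=0$, and
\begin{equation}\label{limit}
[\Lambda]_n\to m_0|_{\Omega\setminus E}\quad\text{weakly in }\Omega.
\end{equation}

Let us estimate $\uD(\Lambda)$. For a large integer $k$, the part of $\bigcup_nR_nG$ where $k\le\xi\le k+1$ is covered by unit lattice squares of the plane $\zeta=\xi+it$, whose number is bounded by an absolute constant. For each square, take a translate $\chi\ge0$ of a fixed test function, with $\chi=1$ on the square. The number of zeros of $F(e^{\zeta/\rho})$ in the square is at most
\begin{align*}
\frac1{2\pi}\iint\log|F(e^{\zeta/\rho})|\,\nabla^2\chi\,d\xi\,dt&=\frac1{2\pi}\iint U(e^{\zeta/\rho})\,\nabla^2\chi\,d\xi\,dt+o(e^k)\\
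&\le(C_1+o(1))e^k,
\end{align*}
where $C_1$ is absolute. The error term is uniform, since there are only finitely many squares up to translation in $\xi$. Summing over $k$, we get $\uD(\Lambda)\le C$ with an absolute constant $C$.

\subsection{Proof of Theorem \ref{T3}.}
Let a nonzero $f\in\cE_{\rho,1}$ vanish on $\Lambda$. The subharmonic functions $v_n(z):=R_n^{-\rho}\log|f(R_nz)|$ are locally uniformly bounded above, and their means over any circle centered at $0$ have non-negative lower limit. So they form a precompact family in $L^1_{\rm loc}$. Let $u$ be the subharmonic limit of any subsequence. Then $u\le|z|^\rho$. The means of $u$ over circles centered at $0$ are the limits of those of $v_n$ along the subsequence, and so are non-negative.

By \eqref{limit}, $u-u_0$ is subharmonic in $\Omega\setminus E$. Since $u_0=|z|^\rho$ on the boundary, $u-u_0\le0$ in this domain. Suppose that $u-u_0\not\equiv0$ there. Then it is strictly negative. The map $z=e^{\zeta/\rho}$ takes the half-strip $\{\xi\le-3,\ |t|\le3\pi/4\}$ into $\Omega\setminus E$. By the maximum principle in this half-strip, for some $\eps>0$ we have there
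$$(u-u_0)(e^{\zeta/\rho})\le-\eps e^{2\xi/3}\cos(2t/3).$$
Consequently, for small $r$ the mean of $u$ over $|z|=r$ is at most $r^\rho-\eps'r^{2\rho/3}$, with some $\eps'>0$. This is negative as $r\to0$, a contradiction.

Thus $u=u_0$ in $\Omega\setminus E$. By upper semicontinuity, $u\ge u_0$ on the closure of this domain. Hence $u=u_0=|z|^\rho$ on $W$ and on the unit circle.

Since the subsequence was arbitrary, $[\cZ_f]_n\to m_0$ in $W$. By \eqref{limit}, $[\cZ_f\setminus\Lambda]_n\to m_0|_E$ in $W$, which is (1). Also,
$$\frac1{2\pi R_n^\rho}\int_0^{2\pi}\log|f(R_ne^{i\theta})|\,d\theta\to1.$$
Jensen's formula now gives (2). The same limit shows that $f$ cannot have type less than $1$, so $\sigma_U(\Lambda)=1$.\hfill$\Box$

\end{document}
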